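\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Rigidity of circle packings by dropping an altitude]
{Rigidity of inversive distance circle packings\\ by dropping an altitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Guo's theorem that a Euclidean or
hyperbolic circle packing with nonnegative inversive distances is locally
determined by its cone angles. The difficulty in this theorem is that the
Jacobian of the angles of a triangle can have a negative edge weight. We drop
the altitude onto that edge and find that the other two edges outweigh it. The
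same argument serves both geometries. A short supplement gives Luo's global
rigidity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected triangulated surface with vertex set $V$ and
face set $F$. Fix a number $I_{ij}\in[0,\infty)$ for each edge $ij$. A radius
vector $r\in\R_{>0}^V$ defines edge lengths $l_{ij}>0$ by
\begin{equation}\label{eq:length}
\begin{aligned}
l_{ij}^2&=r_i^2+r_j^2+2I_{ij}r_ir_j &&\text{(Euclidean)},\\
\cosh l_{ij}&=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j &&\text{(hyperbolic)}.
\end{aligned}
\end{equation}
We call $r$ an \emph{inversive distance circle packing} if the strict triangle
inequalities hold on every face. The packings form an open subset of
$\R_{>0}^V$. A packing makes each face a Euclidean or hyperbolic triangle. Its
\emph{cone angle} $\theta_i$ is the sum of the angles of these triangles at the
vertex $i$.

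\begin{theorem}[Guo \cite{Guo}]\label{thm:local}
An inversive distance circle packing is locally determined by its cone angles,
up to scaling in the Euclidean case. More precisely, in the hyperbolic case
$r\mapsto\theta$ is a local diffeomorphism from the packings to $\R^V$. In the
Euclidean case it is a local diffeomorphism from the packings with
$\prod_i r_i=1$ to the hyperplane $\sum_i\theta_i=\pi|F|$.
\end{theorem}

\subsection*{Previous work}
These packings were introduced by Bowers and Stephenson \cite{BS}. For
$I_{ij}\in[0,1]$ they are Thurston's packings, and rigidity follows because each
angle of a triangle is monotone in each radius; see \cite{CL}. For general
$I_{ij}\ge0$ this monotonicity fails. Guo proved that the Jacobian of the angles
of a triangle, in suitable coordinates, is nevertheless negative definite
(modulo scaling in the Euclidean case). His proof uses long polynomial estimates
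and, in the hyperbolic case, a connectedness argument.

Luo \cite{Luo} deduced global rigidity by extending Guo's concave energy across
degenerate triangles, following an idea of Bobenko, Pinkall and Springborn
\cite{BPS}. Xu extended global rigidity to weights $I_{ij}>-1$ satisfying
$I_{ij}+I_{ik}I_{jk}\ge0$ at every corner \cite{Xu1}, and then to more general
discrete conformal structures \cite{Xu3}.

The simplest earlier proof of Theorem~\ref{thm:local} that I know is the one in
Xu's paper \cite{Xu2}. It describes the admissible radii of a triangle by a sign
analysis of the Cayley--Menger determinant, and deduces that the six-dimensional
space of admissible weights and radii is connected. It then quotes the symmetry
of the Jacobian, computes its rank, and follows its eigenvalues by continuity
from a special configuration. The two geometries are treated separately.

Glickenstein \cite{Gl2} and Glickenstein--Thomas \cite{GT} expressed the
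Jacobian in terms of the radical center of the three circles, extending work of
He \cite{He}; see also \cite{Z+}. Their formula makes definiteness evident when
this center lies inside the triangle, and definiteness is stated in \cite{GT}
under such a positivity hypothesis. For Euclidean triangles, Glickenstein also
treated centers outside the triangle, by computing a determinant; see
\cite{Gl1,DG}.

\subsection*{What is new}
The theorems proved here are known, and the contribution is the proof. We start
from the radical center formula, which we rederive in Step~1 below. The new step
is to absorb a negative term of that formula into the other two, using the
elementary inequality of Lemma~\ref{lem:alt}. This proves definiteness directly
at the given triangle, in both geometries at once.

The proof needs no description of the set of admissible radii and no deformation
argument. It uses no determinant, eigenvalue or energy function. Its only tools
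are basic plane geometry and the inverse function theorem.
Sections~\ref{sec:alt}--\ref{sec:local} contain the whole proof of
Theorem~\ref{thm:local}. Section~\ref{sec:global} is a supplement that obtains
global rigidity without simple connectivity or a concave extension theorem. We
do not reprove the generalizations in \cite{Xu1,Xu3}.

\section{An inequality for triangles}\label{sec:alt}

Put $\sn t=t$ and $\cs t=1$ in the Euclidean case. Put $\sn t=\sinh t$ and
$\cs t=\cosh t$ in the hyperbolic case. Call a real vector \emph{trivial} if its
entries are all equal (Euclidean case) or all zero (hyperbolic case). For $l>0$
define
\[
E_l(a,b)=\frac{(a^2+b^2)\cs l-2ab}{\sn l}
        =\frac{(a-b)^2+(\cs l-1)(a^2+b^2)}{\sn l}.
\]
Then $E_l(a,b)\ge0$, with equality exactly when $(a,b)$ is trivial. For $s,t>0$,
\begin{equation}\label{eq:series}
E_s(a,y)+E_t(y,b)-E_{s+t}(a,b)
=\frac{\bigl(y\sn(s+t)-a\sn t-b\sn s\bigr)^2}{\sn s\,\sn t\,\sn(s+t)}\ge0 .
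\end{equation}
Indeed, the mixed terms on the two sides agree at sight, and the coefficients of
$y^2,a^2,b^2$ agree by the formula $\sn(p\pm q)=\sn p\cs q\pm\cs p\sn q$.

Consider a triangle with vertices $p_1,p_2,p_3$, angles
$\alpha_1,\alpha_2,\alpha_3$ and side lengths $l_{ij}$. Given $x\in\R^3$, write
$E_{ij}=E_{l_{ij}}(x_i,x_j)$.

\begin{lemma}\label{lem:alt}
If $\alpha_2$ and $\alpha_3$ are acute, then
\[
E_{23}\le\frac{E_{12}}{\cos\alpha_2}+\frac{E_{13}}{\cos\alpha_3}.
\]
\end{lemma}

\begin{proof}
Let $d$ be the length of the altitude from $p_1$. Its foot divides the opposite
side into segments of lengths $s>0$ at $p_2$ and $t>0$ at $p_3$. In the right
triangle containing $p_2$ we have
\[
\cs l_{12}=\cs s\,\cs d,\qquad \sn l_{12}\,\cos\alpha_2=\sn s\,\cs d .
\]
Put $y=x_1/\cs d$, so that $y^2\le x_1^2$. Then
\[
\frac{E_{12}}{\cos\alpha_2}=\frac{(x_2^2+x_1^2)\cs s-2x_2y}{\sn s}\ge E_s(x_2,y).
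\]
Likewise $E_{13}/\cos\alpha_3\ge E_t(y,x_3)$. Add these and apply
\eqref{eq:series}.
\end{proof}

In the Euclidean case the lemma is just the Cauchy--Schwarz inequality combined
with $l_{23}=l_{12}\cos\alpha_2+l_{13}\cos\alpha_3$.

\section{Three circles}\label{sec:three}

We use the usual coordinates $u_i=\log r_i$ (Euclidean) or
$u_i=\log\tanh(r_i/2)$ (hyperbolic). In both cases
$\partial/\partial u_i=\sn r_i\,\partial/\partial r_i$. Since $I_{ij}\ge0$, it
is clear from \eqref{eq:length} that
\begin{equation}\label{eq:mono}
\partial l_{ij}/\partial u_i>0 .
\end{equation}

\begin{proposition}\label{prop}
For a nondegenerate triangle with side lengths \eqref{eq:length}, the quadratic
form
\[
Q(x)=-\sum_{i,j=1}^3\frac{\partial\alpha_j}{\partial u_i}\,x_ix_j
\]
is nonnegative, and vanishes only if $x$ is trivial.
\end{proposition}

\begin{proof}
Throughout, $\{i,j,k\}=\{1,2,3\}$.

\smallskip\noindent
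\emph{Step 1: changing a radius amounts to moving one vertex.}
In the Euclidean case let $o$ be the radical center, that is, the point for
which $|p_i-o|^2-r_i^2$ does not depend on $i$. (These are two independent
linear equations for $o$.) Put $v_i=p_i-o$. By \eqref{eq:length},
\[
\frac{\partial\, l_{ij}^2}{\partial u_i}=l_{ij}^2+r_i^2-r_j^2
=|v_i-v_j|^2+|v_i|^2-|v_j|^2=2\ip{v_i}{p_i-p_j}.
\]
In the hyperbolic case use the hyperboloid model in $\R^{2,1}$, in which
$\ip{p_i}{p_i}=-1$ and $\cosh l_{ij}=-\ip{p_i}{p_j}$. The $p_i$ form a basis, so
there is a vector $o\in\R^{2,1}$ with $\ip{o}{p_i}=-\cosh r_i$ for all $i$. Put
$v_i=(\cosh r_i)\,p_i-o$. Then $\ip{v_i}{p_i}=0$, so $v_i$ is a tangent vector
at $p_i$. By \eqref{eq:length},
\[
\frac{\partial\cosh l_{ij}}{\partial u_i}=\cosh r_i\cosh l_{ij}-\cosh r_j
=-\ip{v_i}{p_j}.
\]
Thus in both geometries \emph{$\partial/\partial u_i$ changes the side lengths,
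and hence the angles, at the same rates as moving $p_i$ with velocity $v_i$
while $p_j$ and $p_k$ stay fixed.}

Let $n_{ij}=n_{ji}$ be the outward unit normal of the side $p_ip_j$. In both
models it is a constant vector along the side. It is orthogonal to $p_i-p_j$ in
the Euclidean case, and to both $p_i$ and $p_j$ in the hyperbolic case. So it is
orthogonal to $v_i-v_j$, and we may define
\[
h_{ij}=h_{ji}=\ip{v_i}{n_{ij}}=\ip{v_j}{n_{ij}} .
\]
In polar coordinates about $p_j$ the metric is
$d\rho^2+\sn^2\!\rho\,d\varphi^2$. Hence, as $p_i$ moves, the side $p_jp_i$
turns outward about $p_j$ at the rate $h_{ij}/\sn l_{ij}$. This gives the first
of the two formulas
\[
\frac{\partial\alpha_j}{\partial u_i}=\frac{h_{ij}}{\sn l_{ij}},
\qquad
\frac{\partial\alpha_i}{\partial u_i}
=-\cs l_{ij}\,\frac{\partial\alpha_j}{\partial u_i}
 -\cs l_{ik}\,\frac{\partial\alpha_k}{\partial u_i}.
\]
The second comes from the angle sum. In the Euclidean case this sum is $\pi$. In
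the hyperbolic case it is $\pi$ minus the area, and each of the two turning
sides sweeps out area $\int_0^l\sinh\rho\,d\rho=\cosh l-1$ per unit angle, where
$l$ is its length. Substituting both formulas into $Q$ gives
\begin{equation}\label{eq:Q}
Q(x)=h_{12}E_{12}+h_{13}E_{13}+h_{23}E_{23}.
\end{equation}

\smallskip\noindent
\emph{Step 2: a constraint on the weights.}
Let $e_{ij}$ be the unit tangent vector at $p_i$ pointing directly away from
$p_j$. In the orthonormal basis $e_{ij},n_{ij}$ we have
$n_{ik}=\sin\alpha_i\,e_{ij}-\cos\alpha_i\,n_{ij}$. Take the inner product with
$v_i$. Since $\ip{v_i}{e_{ij}}=\partial l_{ij}/\partial u_i$ by Step~1,
inequality \eqref{eq:mono} gives
\begin{equation}\label{eq:h}
h_{ik}+h_{ij}\cos\alpha_i=\sin\alpha_i\,\frac{\partial l_{ij}}{\partial u_i}>0 .
\end{equation}

\smallskip\noindent
\emph{Step 3: absorbing a negative weight.}
If all three weights $h_{ij}$ are positive, the proposition follows from
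\eqref{eq:Q}. Otherwise, say $h_{23}\le0$. The two inequalities \eqref{eq:h} at
$p_2$ are
\[
h_{23}+h_{12}\cos\alpha_2>0,\qquad h_{12}+h_{23}\cos\alpha_2>0 .
\]
Their sum is $(1+\cos\alpha_2)(h_{12}+h_{23})>0$, so $h_{12}>0$. The first
inequality then shows that $\alpha_2$ is acute. Likewise $\alpha_3$ is acute.
Since $h_{23}\le0$, Lemma~\ref{lem:alt} and \eqref{eq:Q} give
\[
Q(x)\ge\Bigl(h_{12}+\frac{h_{23}}{\cos\alpha_2}\Bigr)E_{12}
      +\Bigl(h_{13}+\frac{h_{23}}{\cos\alpha_3}\Bigr)E_{13}.
\]
Both coefficients are positive by \eqref{eq:h}. Hence $Q(x)\ge0$. Equality
forces $E_{12}=E_{13}=0$, and then $x$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

Let $J=\partial\theta/\partial u$ be the Jacobian at a packing. For $x\in\R^V$
and a face $f$, let $Q_f(x)$ be the form of Proposition~\ref{prop}, evaluated on
the values of $x$ at the three corners of $f$. Then
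\[
-x^{\mathsf T}Jx=\sum_{f\in F}Q_f(x).
\]
If $Jx=0$, the proposition shows that $x$ is trivial on every face. Since
$\Sigma$ is connected, $x$ is trivial.

So in the hyperbolic case $J$ is invertible. In the Euclidean case $J$ is
injective on the hyperplane $\sum_ix_i=0$, and maps it into itself because
$\sum_i\theta_i=\pi|F|$ is constant. The inverse function theorem finishes the
proof.\qed

\begin{remark}
The hypothesis $I_{ij}\ge0$ entered the proof only through \eqref{eq:mono}. So,
for arbitrary real weights, local rigidity holds at every packing that satisfies
\eqref{eq:mono}. By the formulas in Step~1, this includes every packing in which
no circle encloses the center of a neighbor. For the Euclidean case compare
\cite{Gl1,Gl2}.
\end{remark}

\section{Supplement: global rigidity}\label{sec:global}

We again assume $I_{ij}\ge0$.

\begin{theorem}[Luo \cite{Luo}]
Two inversive distance circle packings with the same cone angles are equal, up
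to scaling in the Euclidean case.
\end{theorem}

\begin{proof}
As in \cite{BPS,Luo}, extend the angles of a triangle to all positive side
lengths: truncate the expression for $\cos\alpha_i$ in the cosine law to
$[-1,1]$ and take its arccosine. The extended angles are continuous. When a
strict triangle inequality fails, they are $\pi,0,0$ in some order.

Let the two packings have coordinates $u$ and $u+x$. The coordinate domain,
$\R^V$ or $(-\infty,0)^V$, is convex, so $u+tx$ defines positive edge lengths
for $0\le t\le1$. For a face $f$ with corners $1,2,3$, consider the continuous
function
\[
g_f(t)=\sum_{i=1}^3x_i\,\alpha_i(u+tx).
\]
On the open set of times at which $f$ is nondegenerate, $g_f'=-Q_f(x)\le0$. At
all other times $g_f$ takes one of the values $\pi x_1,\pi x_2,\pi x_3$.

It follows that $g_f$ is nonincreasing on $[0,1]$. Indeed, suppose that $s<t$
and $g_f(s)<g_f(t)$. Choose $c\notin\{\pi x_1,\pi x_2,\pi x_3\}$ strictly
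between these values, and let $\tau$ be the last time in $[s,t]$ with
$g_f(\tau)=c$. Then $\tau<t$ and $g_f>c$ on $(\tau,t]$. But $f$ is nondegenerate
at time $\tau$, so $g_f$ is nonincreasing near $\tau$. This is a contradiction.

The two packings have the same cone angles, so
$\sum_fg_f(0)=\sum_ix_i\theta_i=\sum_fg_f(1)$. Hence every $g_f$ is constant,
and $Q_f(x)=-g_f'(0)=0$ at the packing $u$. By Proposition~\ref{prop}, $x$ is
trivial on every face, and therefore trivial.
\end{proof}

\end{document}
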